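# From Hardy to Hardy–Sobolev–Maz'ya: arbitrary subspace arrangements, all exponents, all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippas, Tertikas and Tidblom determined when a Sobolev term can be added to an $L^2$ Hardy inequality whose singularities lie on a chain of nested subspaces. We give a necessary and sufficient condition for every finite family of linear subspaces, and more generally of polyhedral cones, and for every $1<p<\infty$. If the singular sets are invariant under translations along a common line, every valid Hardy inequality admits the Sobolev term. This includes the many-particle Hardy inequality at its best constant. For $p<n$ we characterize all measures allowed in the Sobolev term, reach the optimal Lorentz exponent, and find the sharp logarithmic correction when the Sobolev term fails. We also treat bounded polyhedral domains.

## 1. Introduction

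### 1.1 Known results

Let $X_m=(x_1,\dots,x_m)$ and $S_m=\{X_m=0\}\subset\mathbb R^n$. For $p<n$ let $p^*=np/(n-p)$.

**One subspace.** For $p=2$ and $m<n$, Maz'ya [15] proved that the deficit in the sharp Hardy inequality with weight $|X_m|^{-p}$ controls the $L^{p^*}$ norm. For $2\le p<n$, and for related results on domains, see [4, 8, 12] and the account in [3]. The range $1<p<2$ was settled in October 2026 by Banerjee, Kijaczko and Sahu [3].

For $m=n$ the inequality fails. On a ball it holds with a logarithmic weight of sharp exponent $1+p^*/p$. This is due to Filippas and Tertikas [9] for $p=2$, and to Gkikas and Psaradakis [13] for $1<p<n$.

**Nested subspaces, $p=2$.** Given $\alpha_3,\dots,\alpha_n\le0$, put
$$\beta_3=\tfrac14-\alpha_3^2,\qquad \beta_m=(\alpha_{m-1}-\tfrac12)^2-\alpha_m^2\quad(4\le m\le n).$$
Filippas, Tertikas and Tidblom [11, Theorem A] showed that these are exactly the coefficients for which
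$$E[u]=\int|\nabla u|^2-\sum_{m=3}^n\beta_m\int\frac{u^2}{|X_m|^2}\tag{1.1}$$
is nonnegative. Let $2<q\le 2^*$ and $b=n-q(n-2)/2$. Their Theorem B says that $E$ controls $(\int|u|^q|X_2|^{-b})^{2/q}$ if and only if $\alpha_n<0$. Their Theorem C says the same for the weight $|x_1|^{-b}$ when $b<1$. The half-space analogue, and an inequality on orthants, are in [10]. The proofs use an explicit positive solution that is a product of powers of distances.

**Non-nested subspaces.** Here no such solution is available in general. Many-particle Hardy inequalities were proved in [14]. Felli, Ferrero and Terracini [7] obtained Hardy–Sobolev inequalities for sums of cylindrical and many-particle potentials with $p=2$. They assume that the form dominates a positive multiple of $\int|\nabla u|^2$, which excludes the best Hardy constant.

### 1.2 Setting

Throughout, $n\ge2$ and $1<p<\infty$. A *polyhedral set* is a nonempty finite union of sets, each defined by finitely many non-strict affine inequalities. It is a *polyhedral cone* if the inequalities are homogeneous. In particular, finite unions of linear subspaces are polyhedral cones.

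A *configuration* consists of a polyhedral cone $\Sigma\ne\mathbb R^n$, finitely many polyhedral cones $K_i\subset\Sigma$, and real numbers $\beta_i$. Put
$$\Omega=\mathbb R^n\setminus\Sigma,\qquad d=\operatorname{dist}(\cdot,\Sigma),\qquad V=\sum_i\frac{\beta_i}{\operatorname{dist}(\cdot,K_i)^p},\qquad E[u]=\int_\Omega\big(|\nabla u|^p-V|u|^p\big).$$
Note that $|V|\le Cd^{-p}$. A *test function* is a real Lipschitz function with compact support in $\Omega$. The configuration is *nonnegative* if the Hardy inequality $E[u]\ge0$ holds for all test functions, or equivalently for all $u\in C_c^\infty(\Omega)$. In that case set
$$H=\inf_{u\neq0}\frac{E[u]}{\int|u|^p|x|^{-p}}\ \ge 0 .$$

An *axis* is a linear subspace $L$ such that $\Sigma+L=\Sigma$ and $K_i+L=K_i$ for all $i$. The subspace $\{0\}$ is always an axis. Every axis is contained in $\Sigma$, so $\mathbb R^n$ is never one.

Take a Whitney decomposition of $\Omega$ into dyadic cubes with $\operatorname{diam}Q\le\operatorname{dist}(Q,\Sigma)\le4\operatorname{diam}Q$. Let $\mathcal W_j$ consist of the cubes of side $2^j$. For $f\ge0$ and $s\ge1$ define
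$$N_s(f)=\sum_{j\in\mathbb Z}\bigg(\sum_{Q\in\mathcal W_j}\Big(\int_Qf\Big)^s\bigg)^{1/s}.$$

Unless stated otherwise, inequalities are asserted for all test functions $u$. Constants may depend on the configuration and on fixed parameters, but not on $u$.

### 1.3 New results

**Theorem 1.** Consider a nonnegative configuration. Fix $s>1$, and fix $q>p$ with $b:=n-q(n-p)/p\ge0$. The following are equivalent.

- **(a)** $H>0$.
- **(b)** $N_s\big(|\nabla u|^p+|u|^pd^{-p}\big)\le CE[u]$.
- **(c)** $\big(\int|u|^qd^{-b}\big)^{p/q}\le CE[u]$.

If the configuration has a nonzero axis, all three hold.

For $p<n$ and $q=p^*$, statement (c) is the Hardy–Sobolev–Maz'ya inequality. The restriction $s>1$ is needed: since $N_1(f)=\int f$, statement (b) with $s=1$ would allow a sharp Hardy constant to be increased.

**Theorem 2.** Let $1<p<n$, and consider a nonnegative configuration with $H>0$.

1. Let $q>p$ and let $\mu$ be a positive Borel measure on $\Omega$. Then $\big(\int|u|^q\,d\mu\big)^{p/q}\le CE[u]$ holds if and only if
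$$\mu(B(x,t))\le C't^{q(n-p)/p}\qquad\text{for }x\in\Omega,\ 0<t\le d(x)/2.\tag{1.2}$$
2. The Lorentz estimate $\|u\|_{L^{p^*,p}}^p\le CE[u]$ holds.

The second Lorentz index cannot be lowered. Indeed, it cannot be lowered for the Dirichlet integral, and $E[u(\cdot-ta)]\to\int|\nabla u|^p$ as $t\to\infty$ for $a\in\Omega$ and $u\in C_c^\infty(\mathbb R^n)$.

**Theorem 3.** Let $1<p<n$ and $q>p$. For every nonnegative configuration, every $\mu$ satisfying (1.2), and all test functions supported in the unit ball,
$$\Big(\int\frac{|u|^q}{(1-\log|x|)^{1+q/p}}\,d\mu\Big)^{p/q}\le CE[u].$$
Whenever $H=0$, $q\le p^*$ and $\mu$ has density $d^{-b}$, the exponent $1+q/p$ cannot be lowered.

Theorem 4, in Section 9, extends Theorem 1 to bounded polyhedral domains with affine singular sets.

Theorem 1 contains the inequalities for one subspace recalled above. The case $\Sigma=\{0\}$ of Theorem 3 is the logarithmic inequality recalled above. To my knowledge, the results are new for general non-nested arrangements even when $p=2$, and for general nested ones when $p\ne2$. They are also stronger than [11] in its own setting.

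**Corollary A.** Let $E$ be given by (1.1) with $\alpha_n<0$. Let $q>2$, and let $\mu$ be a positive Borel measure on $\mathbb R^n$. Then
$$\Big(\int|u|^q\,d\mu\Big)^{2/q}\le CE[u]\qquad\text{for all }u\in C_c^\infty(\mathbb R^n)$$
if and only if $\mu(B(x,t))\le C't^{q(n-2)/2}$ for all balls.

The weights in Theorems B and C of [11] are two examples. Another is $|x_1x_2|^{-b/2}$, which is strictly stronger than $|X_2|^{-b}$ for every $2<q<2^*$. Another is surface measure on any hyperplane, at the exponent $q=2(n-1)/(n-2)$ excluded from Theorem C.

**Corollary B.** Let $x=(x_1,\dots,x_N)\in(\mathbb R^m)^N$, with $N\ge2$ and $1<p<n=Nm$. Let $\beta_{ij}\in\mathbb R$. Suppose that
$$\int|\nabla u|^p\ge\sum_{i<j}\beta_{ij}\int\frac{|u|^p}{|x_i-x_j|^p}$$
for all smooth $u$ with compact support away from the collision set. Then $c\|u\|_{L^{p^*,p}}^p$, and hence $c\|u\|_{L^{p^*}}^p$, can be added to the right side for some $c>0$. In particular this holds at the best Hardy constant.

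The constants in these results are not explicit. We do not determine which coefficients give a nonnegative configuration, and the proofs do not need that information.

Translation invariance alone would not suffice. On $\mathbb R^k_y\times\mathbb R_z$ with $k\ge5$, take $p=2$ and $V=k(k-2)(1+|y|^2)^{-2}$. The positive function $\psi=(1+|y|^2)^{1-k/2}\in H^1(\mathbb R^k)$ solves $-\Delta\psi=V\psi$, so $E\ge0$. But $E[\psi(y)\zeta(z/T)]=C/T$ for a bump function $\zeta$, so no Sobolev term can be added.

The proof has three main steps. An induction over tangent cones controls $\int|u|^pd^{\varepsilon-p}$ locally, for every $\varepsilon\in(0,1)$ (Section 4). One translation direction compensates for the loss $\varepsilon$, and Steiner symmetrization then gives (b) (Section 5). Away from the origin, every configuration is locally a bounded perturbation of one with a translation direction (Section 6).

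## 2. Quoted tools

Besides the classical Poincaré, Sobolev and one-dimensional Hardy inequalities, we use the following results.

**(T1) Harnack inequality and regularity** [20, 21, 22]. Let $\phi\ge0$ be a weak solution of $-\Delta_p\phi=W\phi^{p-1}$ in the unit ball, with $|W|\le\Lambda$. Then $\|\phi\|_{C^{1,\alpha}(B_{1/2})}\le C\inf_{B_{1/2}}\phi$, where $C$ and $\alpha>0$ depend only on $n,p,\Lambda$.

**(T2) Convexity** [18]. For $a,a'\ge0$ put $\Phi(a,a')=a^2(a+a')^{p-2}$, with $\Phi(0,0)=0$. For $A,B\in\mathbb R^n$,
$$|A+B|^p-|A|^p-p|A|^{p-2}A\cdot B\asymp\Phi(|B|,|A|).$$

**(T3) Steiner symmetrization** [6]. Let $u(y,z)$ be Lipschitz with compact support in $\mathbb R^{n-1}\times\mathbb R$. Let $u^\star(y,\cdot)$ be the symmetric decreasing rearrangement of $|u(y,\cdot)|$. Then $u^\star$ is Lipschitz and $\int|\nabla u^\star|^p\le\int|\nabla u|^p$.

**(T4) Adams's trace theorem** [1]. Let $1<p<n$ and $q>p$. If $\mu(B(x,t))\le\Lambda t^{q(n-p)/p}$ for all balls, then $\|u\|_{L^q(\mu)}\le C(n,p,q)\Lambda^{1/q}\|\nabla u\|_p$ for compactly supported Lipschitz $u$.

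**(T5) Sobolev–Lorentz inequality** [17]. For $1<p<n$ and such $u$, $\|u\|_{L^{p^*,p}}\le C\|\nabla u\|_p$.

The functional $N_s$ is monotone and subadditive in $f$, and nonincreasing in $s$. In particular $N_s(f)\le\int f$.

We may replace the cubes of $\mathcal W_j$ by the *cells* $Q\cap\{2^j\le d<2^{j+1}\}$, where $Q$ runs over any cubic grid of side $2^j$. This changes $N_s$ by at most a bounded factor, because each cube meets boundedly many cells, all of comparable scale, and conversely. So, up to a constant factor, $N_s(f)$ does not depend on the choice of orthonormal coordinates, and it depends on $\Sigma$ only through the values of $d$ on $\{f\neq0\}$.

For a test function $u$ we abbreviate
$$h=|u|^pd^{-p},\qquad g=|\nabla u|^p+h,\qquad A_Q=\int_Qg.$$

## 3. Tangent cones, ground states and localization

In this section the configuration is nonnegative and $L$ is an axis of codimension $k$. Write
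$$x=(y,z)\in L^\perp\times L,\qquad r=|y|,\qquad\theta=y/r,\qquad\kappa=(k-p)/p.$$
Since $L\subset\Sigma$, we have $d\le r$.

### 3.1 Tangent configurations

For a polyhedral set $K$ and $a\in K$, let
$$K^a=\{x: a+tx\in K\text{ for all small }t>0\}.$$
This is a polyhedral cone. It is obtained by discarding the convex pieces of $K$ that miss $a$ and, in the other pieces, keeping the linear parts of the inequalities that are equalities at $a$. Near $a$ the sets $K$ and $a+K^a$ coincide, and so do their distance functions.

For $a\in\partial\Omega$, the cone $\Sigma^a$ and the pairs $(K_i^a,\beta_i)$ with $a\in K_i$ form the *tangent configuration*. We mark its data with the superscript $a$. Near $a$,
$$d=d^a(\cdot-a),\qquad V-V^a(\cdot-a)\ \text{is bounded}.\tag{3.1}$$
If $u$ is a test function for the tangent configuration, it follows that
$$t^{p-n}E\big[u((\cdot-a)/t)\big]=E^a[u]+O(t^p)\qquad(t\to0).\tag{3.2}$$
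Hence the tangent configuration is nonnegative.

**Lemma 3.1.** There are $\tau\in(0,1/4]$, a constant $C$, and finitely many nonnegative configurations, each with an axis of codimension $k-1$, with the following property. If $a\notin L$ and $B=B(a,\tau r(a))$ meets $\Omega$, then either

1. $d\ge\tau r(a)$ on $B$; or
2. for one of these configurations, with data $d',V',E'$, we have $d=d'$ on $B$ and $|V-V'|\le Cr(a)^{-p}$ on $B\cap\Omega$.

If $k=1$, only the first alternative occurs.

*Proof.* The assertion is invariant under dilations and under translations along $L$. So it suffices to treat unit vectors $a\in L^\perp$.

If $a$ is interior to $\Sigma$, a neighbourhood of $a$ misses $\Omega$. If $a\in\Omega$, then $d$ is bounded below near $a$. If $a\in\partial\Omega$, the tangent cones are $L$-invariant and are defined by linear forms vanishing at $a$. Thus $L+\mathbb Ra$ is an axis of the tangent configuration. By (3.1), $d=d^a$ and $V-V^a$ is bounded near $a$.

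Cover the unit sphere of $L^\perp$ by finitely many of these neighbourhoods. Choose $\tau$ so small that every ball of radius $\tau$ centred on the sphere lies in one of them, and so that $\tau$ is below the finitely many lower bounds for $d$. The last statement holds because $\mathbb R^n$ is never an axis. ∎

### 3.2 A ground state with the symmetries of the problem

The next lemma applies the usual exhaustion construction of positive solutions, as in [19], on the sphere. The spherical functional, without potential, appears in [16].

**Lemma 3.2.** There are a positive $C^1$ function $\phi=r^{-\kappa}\psi(\theta)$ on $\Omega$ and a bounded, locally constant function $\lambda\ge0$ such that, in $\Omega$,
$$-\Delta_p\phi=(V+\lambda r^{-p})\phi^{p-1},\qquad|\nabla\phi|\le C\phi/d.$$

*Proof.* The set $\Omega$ is a finite union of convex sets, so it has finitely many components. Each has the form $\{r>0,\ \theta\in\omega\}$, with $\omega$ open and connected in the unit sphere of $L^\perp$. If $k=1$, then $\omega$ is a point and the angular gradients below vanish. Fix $\omega$ and put
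$$J[\psi]=\int_\omega\Big((\kappa^2\psi^2+|\nabla_\theta\psi|^2)^{p/2}-V|\psi|^p\Big)d\theta .$$
For $\psi\in C_c^\infty(\omega)$, test $E$ with $r^{-\kappa}\psi(\theta)\zeta_1(T^{-1}\log r)\zeta_2(z/T')$, where $\zeta_1,\zeta_2$ are bump functions. Divide by $T(T')^{n-k}$, let $T'\to\infty$, and then let $T\to\infty$. This gives $J[\psi]\ge0$.

Exhaust $\omega$ by increasing connected open sets $\omega_i\Subset\omega$, taking $\omega_i=\omega$ if $\omega$ is compact. Since $V$ is bounded on $\omega_i$, the direct method gives a minimizer $\psi_i\ge0$ of $J$ on $\{\psi\in W_0^{1,p}(\omega_i):\|\psi\|_p=1\}$. The minima $\lambda_i$ decrease to some $\lambda\ge0$.

Put $\phi_i=r^{-\kappa}\psi_i$, $M_i=(\kappa^2\psi_i^2+|\nabla_\theta\psi_i|^2)^{1/2}$ and $t=\log r$. For smooth $\xi$ with compact support in $\{r>0,\ \theta\in\omega_i\}$,
$$\int|\nabla\phi_i|^{p-2}\nabla\phi_i\cdot\nabla(r^{-\kappa}\xi)\,dx=\iiint M_i^{p-2}\big(\kappa^2\psi_i\xi+\nabla_\theta\psi_i\cdot\nabla_\theta\xi-\kappa\psi_i\partial_t\xi\big)\,d\theta\,dt\,dz .$$
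The last term integrates to zero in $t$. The Euler–Lagrange equation for $\psi_i$ therefore shows that $-\Delta_p\phi_i=(V+\lambda_ir^{-p})\phi_i^{p-1}$ there.

Normalize $\phi_i$ to equal $1$ at a fixed point. By (T1), a subsequence converges in $C^1_{\rm loc}$ to a positive solution of the required form. Finally, $|V+\lambda r^{-p}|\le Cd^{-p}$, so (T1) rescaled to $B(x,d(x)/2)$ gives the gradient bound. ∎

Define
$$X=\nabla\phi/\phi,\qquad Du=\nabla u-uX,\qquad e_u=\Phi(|Du|,|u||X|)+\lambda r^{-p}|u|^p .$$
By Lemma 3.2,
$$\frac{|\kappa|}r\le|X|\le\frac Cd,\qquad|\nabla_zu|\le|Du|,\qquad|\partial_r(r^\kappa u)|\le r^\kappa|Du|.\tag{3.3}$$
Testing the equation for $\phi$ with $|u|^p/\phi^{p-1}$ gives Picone's identity [2]:
$$E[u]=\int\Big(|uX+Du|^p-|uX|^p-p|uX|^{p-2}uX\cdot Du+\lambda r^{-p}|u|^p\Big).$$
As in [18], (T2) now yields
$$E[u]\asymp\int e_u.\tag{3.4}$$

We need two pointwise estimates. First, for every $\eta>0$,
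$$|Du|^p\le\eta h+C_\eta e_u,\qquad\text{and hence}\qquad g\le C(h+e_u).\tag{3.5}$$
Indeed, where $|Du|^p>\eta h$ we have $|u||X|\le C_\eta|Du|$, so $\Phi(|Du|,|u||X|)\ge c_\eta|Du|^p$.

Second, $\Phi$ is homogeneous of degree $p$, and it is increasing and doubling in its first variable. Since $D(\chi u)=\chi Du+u\nabla\chi$, every Lipschitz $\chi\ge0$ satisfies
$$e_{\chi u}\le C\chi^pe_u+C|u|^p\,\Phi(|\nabla\chi|,\chi|X|).\tag{3.6}$$

### 3.3 Coverings

Let $\rho\ge d$ be a $1$-Lipschitz function on $\mathbb R^n$ and let $0<\delta\le1/8$. Choose a maximal disjoint family of balls $B(a_i,\delta\rho(a_i)/5)$ with $a_i\in\Omega$. The balls $B_i=B(a_i,\delta\rho(a_i))$ cover $\Omega$. On $2B_i$ we have $3/4\le\rho/\rho(a_i)\le5/4$, so by comparison of volumes the balls $2B_i$ have bounded overlap. We call this a *$(\rho,\delta)$-covering*.

Take smooth $0\le\chi_i\le1$, equal to $1$ on $B_i$ and compactly supported in $2B_i$, with $|\nabla\chi_i|\le C/(\delta\rho(a_i))$. Since $\Phi(a,a')\le a(a+a')^{p-1}$ and $\rho\ge d$, estimates (3.4) and (3.6) give
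$$E[\chi_iu]\le C_\delta\int_{2B_i}\Big(e_u+h\,\frac d\rho\Big).\tag{3.7}$$

## 4. A local inequality with an arbitrarily small loss

Fix $\varepsilon\in(0,1)$. The following inequality is of Brezis–Vázquez type [5].

**Proposition 4.1.** For every nonnegative configuration there is $C$ such that
$$\int\Big(\frac{|u|^p}{R^p}+h\Big(\frac dR\Big)^\varepsilon\Big)\le CE[u]\tag{4.1}$$
whenever the test function $u$ is supported in a ball of radius $R$. The constant does not depend on the ball.

We first record how such estimates are summed.

**Lemma 4.2.** Suppose that (4.1) holds, with one constant, for all the balls $2B_i$ of a $(\rho,\delta)$-covering. Then there are $C$ and $c\in(0,1)$ such that
$$\int h\Big(\frac d\rho\Big)^\varepsilon w\le C\int e_uw+C\int_{\{d\ge c\rho\}}hw\tag{4.2}$$
for every continuous $w>0$ on $\Omega$ that varies by at most a factor $2$ on each $2B_i\cap\Omega$.

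*Proof.* Apply (4.1) to $\chi_iu$ and use (3.7). Multiplying by $w(a_i)$ and summing gives
$$\int h(d/\rho)^\varepsilon w\le C_0\int e_uw+C_0\int h(d/\rho)w.$$
Choose $c$ with $C_0c^{1-\varepsilon}\le1/2$. The part of the last integral over $\{d<c\rho\}$ is then absorbed by the left side, which is finite. ∎

*Proof of Proposition 4.1.* We use induction on the codimension $k$ of an axis $L$. Let $u\ne0$ be supported in $B(a,R)$.

*Step 1: $R\le\delta_0r(a)$, where $\delta_0\le\tau$ is to be chosen.* Apply Lemma 3.1.

In the first alternative put $E'[u]=\int|\nabla u|^2$ if $p=2$, and in general $E'[u]=\int|\nabla u|^p$. Since $d\ge R$ on the support, the left side of (4.1) is at most $2R^{-p}\int|u|^p\le CE'[u]$, by Poincaré's inequality.

In the second alternative the left side is at most $CE'[u]$ by the induction hypothesis. This alternative is absent when $k=1$, which starts the induction.

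In both alternatives,
$$|E'[u]-E[u]|\le Cr(a)^{-p}\int|u|^p\le C\delta_0^pR^{-p}\int|u|^p.$$
Only finitely many $E'$ occur, so we can fix $\delta_0$ small enough to absorb this error. This proves (4.1) for such balls.

*Step 2: $R>\delta_0r(a)$.* Now $d\le r\le CR$ on the support of $u$. By Step 1, Lemma 4.2 applies to an $(r,\delta_0/2)$-covering. With $w=r^\varepsilon$ and $G=\{x\in\Omega:d\ge cr\}$, it gives
$$\int hd^\varepsilon\le C\int e_ur^\varepsilon+C\int_G|u|^pr^{\varepsilon-p}.\tag{4.3}$$
The set $G$ is a union of rays $\{(r\theta,z):r>0\}$. On each ray apply Hardy's inequality
$$\int_0^\infty|f|^pr^{\varepsilon-1}dr\le(p/\varepsilon)^p\int_0^\infty|f'|^pr^{\varepsilon+p-1}dr$$
to $f=r^\kappa u$, and integrate in $\theta$ and $z$. Using $\kappa p=k-p$, (3.3) and (3.5), we get
$$\int_G|u|^pr^{\varepsilon-p}\le C\int_G|Du|^pr^\varepsilon\le C\eta c^{-p}\int_G|u|^pr^{\varepsilon-p}+C_\eta\int e_ur^\varepsilon .$$
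Choose $\eta$ small and absorb. Then (4.3) and (3.4) give
$$\int hd^\varepsilon\le C\int e_ur^\varepsilon\le CR^\varepsilon E[u].$$
Finally, $d\le CR$ implies $R^{-p}|u|^p\le Ch(d/R)^\varepsilon$. This proves (4.1). ∎

From now on (4.2) is available for every axis and every covering.

## 5. Configurations with a nonzero axis

**Proposition 5.1.** If a nonnegative configuration has a nonzero axis, then $H>0$, and $N_s(h)\le C_sE[u]$ for every $s>1$.

*Proof.* A line contained in an axis is an axis. Take such a line as $L$, so that $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$ and $d,V$ depend only on $y$. Fix $0<\varepsilon<1-1/s$ and put $\rho=\max(d,|z|)$.

*Step 1.* We claim that
$$I:=\int h\,(d/\rho)^\varepsilon\le CE[u].\tag{5.1}$$
For the half-space, remainders of this form go back to Maz'ya [15].

By (4.2) with $w=1$,
$$I\le CE[u]+C\int_{\{|z|\le d/c\}}h.\tag{5.2}$$
For intervals $J\subset J'$ and Lipschitz $f$, the fundamental theorem of calculus and Hölder's inequality give
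$$\int_J|f|^p\le2^{p-1}\frac{|J|}{|J'|}\int_{J'}|f|^p+2^{p-1}|J'|^p\int_{J'}|f'|^p .$$
Apply this to $u(y,\cdot)$ with $J=\{|z|\le d/c\}$ and $J'=\{|z|\le Md\}$, where $M\ge1/c$. Divide by $d^p$ and integrate in $y$:
$$\int_{\{|z|\le d/c\}}h\le\frac{2^{p-1}}{cM}\int_{\{|z|\le Md\}}h+C_M\int_{\{|z|\le Md\}}|\partial_zu|^p.$$
By (3.3) and (3.5), with $\eta$ depending on $M$, the last term is at most
$$M^{-1}\int_{\{|z|\le Md\}}h+C_M'E[u].$$
Moreover $\int_{\{|z|\le Md\}}h\le M^\varepsilon I$. Hence (5.2) becomes
$$I\le C_M''E[u]+C_1M^{\varepsilon-1}I,$$
with $C_1$ independent of $M$. Since $\varepsilon<1$, a large $M$ gives (5.1).

As $d\le\rho\le|x|$, we have $I\ge\int|u|^p|x|^{-p}$. Thus $H>0$.

*Step 2.* Since $\Omega$ and $V$ do not depend on $z$, (T3) shows that $u^\star$ is a test function and that $E[u^\star]\le E[u]$. Put
$$F(y)=d^{-p}\int_{\mathbb R}(u^\star)^p\,(d/\rho)^\varepsilon\,dz.$$
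Applying (5.1) to $u^\star$ gives $\int F\,dy\le CE[u]$.

Let $Y_j=\{y:2^j\le d(y)<2^{j+1}\}$. For $y\in Y_j$ and $l\in\mathbb Z$ put
$$a_l(y)=\int_{l2^j}^{(l+1)2^j}h(y,z)\,dz.$$
By the definition of the rearrangement, the sum of any $\nu$ of these numbers is at most
$$d^{-p}\int_{|z|\le\nu2^{j-1}}(u^\star)^p\,dz\le\nu^\varepsilon F(y),$$
because $\rho\le\nu d$ on this interval. So the $\nu$-th largest of them is at most $\nu^{\varepsilon-1}F(y)$. Since $(1-\varepsilon)s>1$, we obtain $\|(a_l(y))_l\|_{\ell^s}\le CF(y)$.

Let $Q'$ run over the dyadic cubes of side $2^j$ in $\mathbb R^{n-1}$. Minkowski's inequality gives
$$\bigg(\sum_{Q',\,l}\Big(\int_{Q'\cap Y_j}a_l\,dy\Big)^s\bigg)^{1/s}\le\int_{Y_j}\|(a_l(y))_l\|_{\ell^s}\,dy\le C\int_{Y_j}F\,dy .$$
The left side is the $j$-th term of $N_s(h)$ computed with cells. Summing over $j$ finishes the proof. ∎

## 6. Proof of Theorem 1

In Sections 6–8 we use the axis $L=\{0\}$, so $r=|x|$ and $\kappa=(n-p)/p$. Fix an $(r,\tau/2)$-covering.

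Since $d/r\le(d/r)^{1/2}$, estimate (4.2) with $\varepsilon=1/2$ gives a cone $G=\{x\in\Omega:d\ge cr\}$ such that
$$\int\frac{|u|^p}{r^p}\,w\le\int h\,\frac dr\,w\le C\int e_uw+C\int_G\frac{|u|^p}{r^p}\,w\tag{6.1}$$
for all $w$ as in Lemma 4.2.

We also have, for every $s>1$ and uniformly in $i$,
$$N_s(g\mathbf 1_{B_i})\le C\int_{2B_i}\Big(e_u+h\,\frac dr\Big).\tag{6.2}$$
By (3.5) it suffices to prove this with $h$ in place of $g$. Apply Lemma 3.1 to $2B_i$. In the first alternative $d/r$ is bounded below, and the claim follows from $N_s(f)\le\int f$. In the second alternative the comparison configuration has a nonzero axis, so Proposition 5.1 gives
$$N_s(\chi_i^ph)\le CE'[\chi_iu]\le CE[\chi_iu]+C\int_{2B_i}|u|^pr^{-p}.$$
Now (3.7) and $|u|^pr^{-p}\le hd/r$ prove (6.2).

**(a) ⇒ (b).** Sum (6.2) over $i$ and use (6.1) with $w=1$:
$$N_s(g)\le CE[u]+C\int|u|^pr^{-p}\le C(1+H^{-1})E[u].$$

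**(b) ⇒ (c), when $s=q/p$.** The rescaled Sobolev inequality on a Whitney cube gives $\int_Q|u|^qd^{-b}\le CA_Q^{q/p}$. Summing over the cubes,
$$\Big(\int|u|^qd^{-b}\Big)^{p/q}\le CN_{q/p}(g).\tag{6.3}$$

**(c) ⇒ (a).** This follows by letting $T\to\infty$ in the next lemma.

**Lemma 6.1.** Suppose that $H=0$, and let $q,b$ be as in Theorem 1. For every $T\ge1$ there is a test function $v\ne0$, supported in $\{-2T<\log r<-T\}$, with
$$E[v]\le CT^{-1-p/q}\Big(\int|v|^qd^{-b}\Big)^{p/q}.$$
Here $C$ does not depend on $T$.

*Proof.* Put $m(u)=\int_G|u|^pr^{-p}$. By (6.1),
$$\int|u|^pr^{-p}\le\int hd/r\le C\big(E[u]+m(u)\big).$$
Since $H=0$, we can therefore choose $u$ with $m(u)>0$ and $E[u]\le T^{-2}m(u)$. Then also $\int hd/r\le Cm(u)$.

Fix a nonzero $\zeta\in C_c^\infty((-2,-1))$ with $0\le\zeta\le1$. For $t\in\mathbb R$ put $\chi^{(t)}=\zeta((\log r-t)/T)^2$. Then $|\nabla\chi^{(t)}|^2\le C\chi^{(t)}(Tr)^{-2}$, and we claim that
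$$\Phi\big(|\nabla\chi^{(t)}|,\chi^{(t)}|X|\big)\le CT^{-2}r^{-1}d^{1-p}.$$
For $p\ge2$ this follows from $|X|\le C/d$ and $d\le r$. For $p<2$ we have $\kappa>0$, and it follows from $\Phi(a,a')\le a^2(a')^{p-2}$ and $|X|\ge\kappa/r$.

For fixed $x$, the left side vanishes outside a $t$-interval of length $T$. So (3.4) and (3.6) give
$$\int_{\mathbb R}E[\chi^{(t)}u]\,dt\le CT\Big(E[u]+T^{-2}\int h\frac dr\Big)\le CT^{-1}m(u)=C'T^{-2}\int_{\mathbb R}m(\chi^{(t)}u)\,dt.$$
Hence $E[\chi^{(t)}u]<2C'T^{-2}m(\chi^{(t)}u)$ for some $t$. Since $E$ and $m$ scale in the same way, a dilate $v$ of this function has the required support and satisfies the same inequality.

Finally, $b=n-\kappa q$ and $r^{-b}\le d^{-b}$. Hölder's inequality for the measure $r^{-n}dx$ gives
$$m(v)\le\int|r^\kappa v|^p\,\frac{dx}{r^n}\le CT^{1-p/q}\Big(\int|v|^qd^{-b}\Big)^{p/q}.\qquad∎$$

We have shown that (a) implies (b) for every $s>1$, and hence (c) for every admissible $q$. Statement (c) for any one $q$ implies (a). If (b) holds for some $s$, then it holds for all larger $s$. When $p\ge n$ or $s\le p^*/p$, (6.3) then gives (c) for $q=sp$, and hence (a).

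It remains to deduce (a) from (b) when $p<n$ and $s$ is large. Suppose that $H=0$, and take the function $v$ constructed in Lemma 6.1, so that $m(v)>0$ and $E[v]\le CT^{-2}m(v)$. A cube of $\mathcal W_j$ that meets $G$ lies in $B(0,C2^j)$, so there are boundedly many such cubes for each $j$. Therefore
$$m(v)\le\int_G|v|^pd^{-p}\le CN_s(|v|^pd^{-p}).$$
This contradicts (b) as $T\to\infty$.

The last assertion of Theorem 1 follows from Proposition 5.1. ∎

## 7. Proof of Theorem 2 and the corollaries

**Part 1.** For necessity, take a standard cutoff $u$ equal to $1$ on $B(x,t)$ and supported in $B(x,3t/2)$. On its support $d\ge t/2$, so $E[u]\le Ct^{n-p}$. This gives (1.2).

For sufficiency, let $Q$ be a Whitney cube. Its intersection with any ball of radius $t$ is covered by boundedly many balls centred in $Q$ of radius $\min(t,\frac12\operatorname{diam}Q)$. So $\mu|_Q$ satisfies the hypothesis of (T4), uniformly in $Q$.

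By reflection and a cutoff, $u|_Q$ extends to a compactly supported Lipschitz function $\tilde u$ with $\int|\nabla\tilde u|^p\le CA_Q$. Hence
$$\int_Q|u|^q\,d\mu\le CA_Q^{q/p}.\tag{7.1}$$
Sum over $Q$ and apply Theorem 1(b) with $s=q/p$.

**Part 2.** Let $\|f\|_*=\int_0^\infty f^*(t)t^{-p/n}dt$, where $f^*$ is the decreasing rearrangement. This is a norm, because the weight decreases. Also $\|u\|_{L^{p^*,p}}^p=\||u|^p\|_*$.

Let $Q$ be a Whitney cube with side $\ell$ and centre $x_Q$. Put $v=\phi(x_Q)|u|/\phi$ on $Q$. Since $|X|\le C/\ell$, we have $v\asymp|u|$ and $|\nabla v|\asymp|Du|$ almost everywhere on $Q$. Let $t_Q$ be a median of $v$ on $Q$, so that
$$t_Q^p\le C\ell^{p-n}A_Q.$$
Set $\gamma=\min(1,p/2)$ and $v_Q=(v^\gamma-t_Q^\gamma)_+^{1/\gamma}$. This function is Lipschitz and vanishes on at least half of $Q$. We have $|u|^p\le C(t_Q^p+v_Q^p)$ on $Q$. Where $v_Q>0$,
$$|\nabla v_Q|=(v_Q/v)^{1-\gamma}|\nabla v|\le|\nabla v|.$$

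We claim that, for every $\eta>0$,
$$|\nabla v_Q|^p\le\eta\ell^{-p}v_Q^p+C_\eta e_u.\tag{7.2}$$
For $p\ge2$ this follows from $|Du|^p\le e_u$. For $p<2$ we have $\Phi(a,a')\asymp\min(a^p,a^2(a')^{p-2})$. On $\{v_Q>0\}$ we also have $v_Q^{p-2}|\nabla v_Q|^2=v^{p-2}|\nabla v|^2$. Therefore, on that set,
$$e_u\ge c\min\big(|\nabla v|^p,|\nabla v|^2(v/\ell)^{p-2}\big)\ge c\min\big(|\nabla v_Q|^p,|\nabla v_Q|^2(v_Q/\ell)^{p-2}\big).$$
The right side is at least $c_\eta|\nabla v_Q|^p$ wherever $|\nabla v_Q|^p>\eta\ell^{-p}v_Q^p$. This proves (7.2).

Poincaré's inequality gives $\ell^{-p}\int_Qv_Q^p\le C\int_Q|\nabla v_Q|^p$. With $\eta$ small, (7.2) then yields
$$\int_Q\big(|\nabla v_Q|^p+\ell^{-p}v_Q^p\big)\le C\int_Qe_u.$$
By extension and (T5),
$$\sum_Q\|v_Q^p\mathbf 1_Q\|_*\le C\int e_u\le CE[u].$$

To estimate the medians, fix $1<s<n/(n-p)$. Let $A_{j,1}\ge A_{j,2}\ge\dots$ be the numbers $A_Q$, $Q\in\mathcal W_j$, in decreasing order. By Hölder's inequality,
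$$\Big\|\sum_{Q\in\mathcal W_j}t_Q^p\mathbf 1_Q\Big\|_*\le C\sum_{\nu\ge1}\nu^{-p/n}A_{j,\nu}\le C\Big(\sum_{Q\in\mathcal W_j}A_Q^s\Big)^{1/s}.$$
Sum over $j$ and apply Theorem 1(b). The triangle inequality for $\|\cdot\|_*$ completes the proof. ∎

**Proof of Corollary A.** Take $\Sigma=S_3$ and $K_m=S_m$. Theorem A of [11], with $\alpha_n$ replaced by $0$, shows that $H\ge\alpha_n^2>0$.

Hardy's inequality in codimension three gives $E[u]\le C\int|\nabla u|^2$. Testing with cutoffs therefore shows that the ball condition is necessary.

Conversely, the ball condition implies $\mu(S_3)=0$, because $q(n-2)/2>n-3$. Given $u\in C_c^\infty(\mathbb R^n)$, cutting off near $S_3$ produces test functions that converge to $u$ in $H^1$ and pointwise outside $S_3$. Apply Theorem 2 to them, and pass to the limit using Fatou's lemma and the continuity of $E$ on $H^1$. ∎

**Proof of Corollary B.** Take $K_{ij}=\{x_i=x_j\}$ and $\Sigma=\bigcup K_{ij}$. Then $|x_i-x_j|=\sqrt2\operatorname{dist}(x,K_{ij})$, and $\{x_1=\dots=x_N\}$ is a nonzero axis. Apply Theorems 1 and 2. ∎

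## 8. Proof of Theorem 3

Put $s=q/p$. For $t\in\mathbb R$ let $w_t=\exp(-|t+\log r|)$. This weight is admissible in (6.1). Define
$$P(t)=\int e_uw_t,\qquad Z(t)=\int_G|u|^pr^{-p}w_t,\qquad U_t=\{x\in\Omega:|t+\log r|\le1\}.$$
By (3.4), both $\sup P$ and $\int_{\mathbb R}P$ are at most $CE[u]$. Hence $\int_{\mathbb R}P^s\le CE[u]^s$.

On a Whitney cube, $r$ varies by at most a factor $2$. So the cubes meeting $U_t$ are covered by balls $B_i$ on whose doubles $w_t$ is bounded below by an absolute constant. Now (7.1), (6.2) and (6.1) give
$$\Big(\int_{U_t}|u|^q\,d\mu\Big)^{1/s}\le C\int\Big(e_u+h\frac dr\Big)w_t\le C\big(P(t)+Z(t)\big).\tag{8.1}$$

We next estimate $Z$. We may assume $Z\not\equiv0$, and then $Z>0$ everywhere. In the variables $\xi=\log r$ and $\theta$,
$$Z(t)=\int_{G\cap\mathbb S^{n-1}}\int_{\mathbb R}|r^\kappa u|^p\exp(-|t+\xi|)\,d\xi\,d\theta.$$
Differentiating the kernel gives $|Z'|\le Z$. Moving the derivative onto $|r^\kappa u|^p$ and using (3.3) gives
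$$|Z'(t)|\le p\int_G|Du|\,(|u|/r)^{p-1}w_t.$$
On $G$ we have $|X|\asymp1/r$, since $\kappa>0$. So $\Phi(|Du|,|u|/r)\le Ce_u$ there. By considering the cases $a\ge a'$ and $a\le a'$, one sees that
$$a(a')^{p-1}\le C\Big(\Phi(a,a')+\Phi(a,a')^{1/2}(a')^{p/2}\Big).$$
The Cauchy–Schwarz inequality then yields $|Z'|\le C(P+\sqrt{PZ})$. Use this where $P\le Z$, and use $|Z'|\le Z$ where $P>Z$. In both cases $|Z'|\le C\sqrt{PZ}$. Thus $f=\sqrt Z$ satisfies
$$\int_{\mathbb R}|f'|^2\le CE[u].$$

Since $u$ is supported in the unit ball, $f(t)=\exp(t/2)f(0)$ for $t\le0$. It follows that $f(0)^2=4\int_{-\infty}^0|f'|^2\le CE[u]$. The Cauchy–Schwarz and Hardy inequalities now give
$$\sup_{t\ge0}\frac{Z(t)}{1+t}\le CE[u],\qquad\int_0^\infty\frac{Z(t)}{(1+t)^2}\,dt\le CE[u].$$
Consequently $\int_0^\infty Z^s(1+t)^{-1-s}dt\le CE[u]^s$. By Tonelli's theorem and (8.1),
$$\int\frac{|u|^q\,d\mu}{(1-\log r)^{1+s}}\le C\int_0^\infty\frac{1}{(1+t)^{1+s}}\int_{U_t}|u|^q\,d\mu\,dt\le CE[u]^s .$$
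This is the asserted inequality.

For sharpness, suppose that $H=0$ and that the inequality holds for the density $d^{-b}$ with an exponent $\sigma$ in place of $1+q/p$. On the support of the function in Lemma 6.1 we have $1-\log r\asymp T$. Hence $T^{-\sigma p/q}\le CT^{-1-p/q}$ for all $T\ge1$. This forces $\sigma\ge1+q/p$. ∎

## 9. Bounded polyhedral domains

Now let $\Sigma$ and $K_i\subset\Sigma$ be polyhedral sets, not necessarily cones. Assume that $\Omega=\mathbb R^n\setminus\Sigma$ is a bounded connected domain. It need not be convex, and affine subspaces may have been removed from it. Define $d,V,E,N_s$ as before, and assume $E\ge0$.

By (3.2), the tangent configuration at each $a\in\partial\Omega$ is nonnegative. Let $H^a$ be its constant $H$. For all but finitely many $a$, the linear parts of the defining inequalities that are equalities at $a$ have a nonzero common kernel. This kernel is an axis of the tangent configuration. So $H^a>0$ is automatic, by Theorem 1, except at finitely many vertices.

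**Theorem 4.** In this setting, let $q$ and $b$ be as in Theorem 1. The inequality
$$\Big(\int|u|^qd^{-b}\Big)^{p/q}\le CE[u]$$
holds if and only if both of the following hold:

1. $\int_K|u|^p\le C_KE[u]$ for every compact $K\subset\Omega$;
2. $H^a>0$ for every $a\in\partial\Omega$.

In that case $N_s(g)\le C_sE[u]$ for every $s>1$.

*Proof.* The inequality clearly implies condition 1. By (3.1) and (3.2) it passes to each tangent configuration. So Theorem 1 gives condition 2.

Conversely, assume both conditions. We use the following result of [19]: if $V$ is locally bounded on a domain and $E\ge0$, then $-\Delta_p\phi=V\phi^{p-1}$ has a positive solution. By (T1), $|\nabla\phi|\le C\phi/d$. Hence (3.4)–(3.6) hold with $\lambda=0$.

Cover $\overline\Omega$ by finitely many balls $B_i$ such that each $2B_i$ either has closure in $\Omega$, or is centred at a boundary point and satisfies (3.1). Take cutoffs $\chi_i$ as before. For the boundary balls, apply Theorem 1(b) for the tangent configuration to $\chi_iu$. As in the proof of (6.2), summing over $i$ gives
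$$N_s(g)\le CE[u]+C\int hd.$$

Since $N_s$ is nonincreasing in $s$, we may assume $n(1-1/s)<1$. As $\Omega$ is bounded, $\#\mathcal W_j\le C2^{-jn}$. Hölder's inequality gives
$$\sum_{j\le j_0}\sum_{Q\in\mathcal W_j}\int_Qhd\le C\,2^{j_0(1-n(1-1/s))}N_s(g).$$
For $j_0$ sufficiently negative this term is absorbed. The remaining cubes form a compact subset of $\Omega$, so condition 1 controls their contribution. Thus $N_s(g)\le CE[u]$, and (6.3) finishes the proof. ∎
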